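\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\fp}{\mathbin{\square}}

\title[Unique factorisation of $q$-matroids]{A short proof of unique factorisation\\ for the free product of $q$-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alfarano, Byrne and Fulcher proved that a $q$-matroid is a free product of irreducible $q$-matroids in only one way, up to isomorphism. We give a short proof from the rank axioms. A factorisation provides the $q$-matroid with transvections as automorphisms, and these carry any factorisation into irreducibles to any other. The argument needs no cryptomorphisms, cyclic flats or weak maps. We also give short proofs of the existence and maximality of the free product, the characterisation of irreducible $q$-matroids, and the uniqueness of the primary factorisation.
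\end{abstract}

\maketitle

\section{Introduction}

The theory of $q$-matroids, in which subspaces of a vector space take the place of subsets of a set, goes back to Crapo \cite{crapo}. Its present form is due to Jurrius and Pellikaan \cite{JP}, who were motivated by rank-metric codes. One of its themes is the decomposition of a $q$-matroid into smaller ones; see \cite{GLJ} for the direct sum and \cite{ABF} for the free product.

For matroids, Crapo and Schmitt defined the free product in \cite{CSfree} and used it to settle a conjecture of Welsh \cite{welsh}. In \cite{CSunique} they proved that factorisation into irreducibles is unique up to isomorphism. Alfarano, Byrne and Fulcher \cite{ABF} extended the operation and the theorem to $q$-matroids. Recent work on the two products includes \cite{bonin} and \cite{fulcher}.

The proofs in \cite{CSunique} and \cite{ABF} have the same plan. One determines the cyclic flats of a free product, characterises factorisations by free separators, and describes the lattice of free separators in terms of a distinguished chain, the primary flag. This gives a canonical factorisation into irreducible and uniform factors, and the theorem follows on factorising the uniform ones. For $q$-matroids, this route also relies on the cryptomorphisms for independent spaces and for cyclic flats, and on a case analysis for each of these axiom systems.

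In this paper we prove the theorem directly. If $M$ is the free product of $M|A$ and $M/A$, then the rank of a space $X$ depends only on $X\cap A$ and $X+A$. Hence a linear map that induces the identity on $A$ and on the quotient by $A$ is an automorphism of $M$. If $M$ factorises both at $A$ and at $B$, and these spaces are incomparable, then two such maps move $B$ closer to $A$. We may therefore assume that one contains the other, and irreducibility forces $A=B$.

Several ingredients come from earlier work. The rank formula is that of \cite{CSunique,ABF}. We take it as the definition, and check submodularity by a standard argument about the minimum of two submodular functions; see Lov\'asz \cite{lovasz}. The closest precursor of our main step is the proof of cancellation for matroids in \cite{CSfree}, where an involution exchanging two subsets of the same size is shown to induce weak maps of minors. Our transvections play the part of that involution. They have no counterpart for sets, and they preserve the rank function by inspection.

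The paper is arranged as follows. Section~\ref{sec:background} fixes the notation. In section~\ref{sec:product} we construct the free product. In section~\ref{sec:main} we prove its maximality and the unique factorisation theorem, Theorem~\ref{thm:main}. We then recover the results of \cite{ABF} on the primary factorisation, which are not needed for that theorem. Section~\ref{sec:open} lists two questions. No result of \cite{ABF,CSfree,CSunique} is used in any proof.

\section{Background}\label{sec:background}

All vector spaces are finite-dimensional over $\F_q$. We write $X\leq Y$ if $X$ is a subspace of $Y$, and $[A,C]$ for the set of spaces $X$ with $A\leq X\leq C$. Two spaces are \textbf{comparable} if one contains the other.

\begin{definition}
A \textbf{$q$-matroid} $M=(E,r)$ consists of a vector space $E$ and an integer-valued \textbf{rank function} $r$ on its subspaces such that, for all $X,Y\leq E$:
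\begin{enumerate}
\item[\textbf{(R1)}] $0\leq r(X)\leq\dim X$;
\item[\textbf{(R2)}] $r(X)\leq r(Y)$ if $X\leq Y$;
\item[\textbf{(R3)}] $r(X+Y)+r(X\cap Y)\leq r(X)+r(Y)$.
\end{enumerate}
It is \textbf{non-trivial} if $E\neq\zero$, and \textbf{uniform} if $r(X)=\min\{\dim X,r(E)\}$ for all $X$. An \textbf{isomorphism} of $q$-matroids is a linear bijection that preserves ranks.
\end{definition}

The \textbf{nullity} of $X$ is $\nu(X):=\dim X-r(X)$. By (R3), $\nu$ is supermodular. It is also non-decreasing, since $r(X\oplus W)\leq r(X)+r(W)\leq r(X)+\dim W$.

\begin{definition}
For $A\leq C\leq E$, the \textbf{minor} $M[A,C]$ is the $q$-matroid on $C/A$ in which $X/A$ has rank $r(X)-r(A)$. We write $M|A:=M[\zero,A]$ and $M/A:=M[A,E]$.
\end{definition}

\begin{definition}
A space $X\leq E$ is \textbf{independent} if $\nu(X)=0$. It is a \textbf{flat} if $r(Y)>r(X)$ for all $Y>X$. It is \textbf{cyclic} if $\nu(Y)<\nu(X)$ for all $Y<X$ or, equivalently, if $r(H)=r(X)$ for every $H\leq X$ of codimension one.
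\end{definition}

We recall two standard facts, only to confirm that our definitions agree with those of \cite{ABF}. A $q$-matroid is determined by its independent spaces \cite{JP}, and a space is cyclic if and only if it is a sum of minimal dependent spaces \cite{AB,GLJ}.

\section{The free product of $q$-matroids}\label{sec:product}

In this section we construct the free product from its rank function, and describe the subspaces at which a given $q$-matroid factorises.

\subsection{The rank function of the free product}

\begin{notation}
Let $M_i=(E_i,r_i)$ be $q$-matroids with nullity functions $\nu_i$. We regard each $E_i$ as a subspace of the direct sum of the ground spaces, and write $\pi_i$ for the projection onto it. For $X\leq E_1\oplus E_2$ we put $X_1:=X\cap E_1$ and $X_2:=\pi_2(X)$, so that $\dim X=\dim X_1+\dim X_2$.
\end{notation}

\begin{theorem}\label{thm:rank}
The function
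\begin{equation}\label{eq:rank}
r(X):=\min\{\,r_1(X_1)+\dim X_2,\ r_1(E_1)+r_2(X_2)\,\}
\end{equation}
is the rank function of a $q$-matroid on $E_1\oplus E_2$. A space $X$ is independent in this $q$-matroid if and only if $\nu_1(X_1)=0$ and $r_1(E_1)-r_1(X_1)\geq\nu_2(X_2)$.
\end{theorem}

\begin{proof}
Call the two terms of the minimum $f(X)$ and $g(X)$. Both are non-negative and non-decreasing, and $f(X)=\dim X-\nu_1(X_1)\leq \dim X$. This gives (R1) and (R2).

The function $f$ is submodular, because $\nu_1$ is non-decreasing and supermodular, $(X\cap Y)_1=X_1\cap Y_1$ and $(X+Y)_1\geq X_1+Y_1$. So is $g$, because $(X\cap Y)_2\leq X_2\cap Y_2$ and $(X+Y)_2=X_2+Y_2$. Hence (R3) holds if the same function attains the minimum at $X$ and at $Y$. Otherwise, say $r(X)=f(X)$ and $r(Y)=g(Y)$. The difference
\[
(f-g)(X)=r_1(X_1)-r_1(E_1)+\nu_2(X_2)
\]
is non-decreasing in $X$, so
\begin{align*}
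r(X)+r(Y)&=(f-g)(X)+g(X)+g(Y)\\
&\geq (f-g)(X\cap Y)+g(X\cap Y)+g(X+Y)\geq r(X\cap Y)+r(X+Y).
\end{align*}
Finally, $r(X)=\dim X$ if and only if $f(X)=\dim X$ and $(f-g)(X)\leq0$. These are the two stated conditions.
\end{proof}

\begin{definition}
The $q$-matroid of Theorem~\ref{thm:rank} is the \textbf{free product} $M_1\fp M_2$. A non-trivial $q$-matroid is \textbf{irreducible} if it is not isomorphic to a free product of two non-trivial $q$-matroids.
\end{definition}

The independent spaces in Theorem~\ref{thm:rank} are the ones by which the free product is defined in \cite{ABF}, so this is the same operation. Taking $X\leq E_1$ and then $X\geq E_1$ in \eqref{eq:rank}, and identifying $(E_1\oplus E_2)/E_1$ with $E_2$, we get
\begin{equation}\label{eq:minors}
(M_1\fp M_2)|E_1=M_1,\qquad (M_1\fp M_2)/E_1=M_2.
\end{equation}

\begin{proposition}\label{prop:assoc}
We have $(M_1\fp M_2)\fp M_3=M_1\fp(M_2\fp M_3)$.
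\end{proposition}

\begin{proof}
For $X\leq E_1\oplus E_2\oplus E_3$, put $X_i:=\pi_i(X\cap(E_1\oplus\dots\oplus E_i))$. The projection $Y$ of $X$ to $E_2\oplus E_3$ satisfies $Y\cap E_2=X_2$ and $\pi_3(Y)=X_3$, so $\dim Y=\dim X_2+\dim X_3$. Applying \eqref{eq:rank} twice, we find that in both products the rank of $X$ is the least of
\[
r_1(X_1)+\dim X_2+\dim X_3,\quad r_1(E_1)+r_2(X_2)+\dim X_3,\quad r_1(E_1)+r_2(E_2)+r_3(X_3).\qedhere
\]
\end{proof}

From now on we omit brackets. The empty product is the $q$-matroid on $\zero$.

\subsection{Splitting spaces}

Let $M=(E,r)$ be a $q$-matroid and let $A\leq E$. Identifying $E/A$ with a complement of $A$, we regard $(M|A)\fp(M/A)$ as a $q$-matroid on $E$. By \eqref{eq:rank}, its rank function is
\begin{equation}\label{eq:rA}
r_A(X)=\min\{\,\dim X-\nu(X\cap A),\ r(X+A)\,\},
\end{equation}
whichever complement is chosen. Since $\nu$ and $r$ are non-decreasing, both terms are at least $r(X)$.

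\begin{definition}
We say that $A$ \textbf{splits} $M$ if $M=(M|A)\fp(M/A)$, that is, if $r=r_A$. Equivalently, every $X\leq E$ satisfies
\begin{equation}\label{eq:split}
\nu(X\cap A)=\nu(X)\quad\text{or}\quad r(X+A)=r(X).
\end{equation}
\end{definition}

The spaces $\zero$ and $E$ always split $M$, and isomorphisms map splitting spaces to splitting spaces. By \eqref{eq:minors}, $E_1$ splits $M_1\fp M_2$. Thus a non-trivial $M$ is irreducible if and only if $\zero$ and $E$ are its only splitting spaces.

\begin{lemma}\label{lem:minor}
If $B$ splits $M$ and $A\leq B\leq C$, then $B/A$ splits $M[A,C]$.
\end{lemma}

\begin{proof}
If $X\in[A,C]$, then $X\cap B$ and $X+B$ lie in $[A,C]$. On this interval the rank and nullity of the minor differ from those of $M$ by constants, so \eqref{eq:split} is inherited.
\end{proof}

\section{Weak ordering and unique factorisation}\label{sec:main}

Throughout this section, $M=(E,r)$ is a $q$-matroid. The three subsections are independent of each other.

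\subsection{The weak ordering}\label{sub:weak}

The next statement says that the free product is the greatest $q$-matroid, in the weak order, with prescribed minors along a chain. As above, successive quotients are identified with complements.

\begin{theorem}
Let $\zero=V_0<\dots<V_k=E$ and $M_i=M[V_{i-1},V_i]$. Then every $X\leq E$ has rank at least $r(X)$ in $M_1\fp\cdots\fp M_k$.
\end{theorem}

\begin{proof}
This is clear for $k\leq 1$. Let $k\geq2$ and $A=V_{k-1}$. By induction, the rank function of $M_1\fp\cdots\fp M_{k-1}$ is at least that of $M|A$. The expression \eqref{eq:rank} is non-decreasing in $r_1$, so the rank of $X$ in the whole product is at least $r_A(X)\geq r(X)$.
\end{proof}

\subsection{Unique factorisation}\label{sub:unique}

The proof rests on the following two lemmas.

\begin{lemma}\label{lem:transvection}
Suppose that $A$ splits $M$, and let $a\in A$ and $b\in E\setminus A$. Then $M$ has an automorphism that fixes $A$ pointwise and maps $b$ to $a+b$.
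\end{lemma}

\begin{proof}
Choose a linear form $\varphi$ on $E$ that vanishes on $A$ and has $\varphi(b)=1$. The transvection $t(v):=v+\varphi(v)a$ has inverse $v\mapsto v-\varphi(v)a$, fixes $A$ pointwise and maps $b$ to $a+b$. For all $X\leq E$ we have $t(X)\cap A=t(X\cap A)=X\cap A$ and $t(X)+A=X+A$. By \eqref{eq:rA}, $t$ preserves $r_A=r$.
\end{proof}

\begin{lemma}\label{lem:align}
If $A$ and $B$ split $M$, then $A$ is comparable with $\tau(B)$ for some automorphism $\tau$ of $M$.
\end{lemma}

\begin{proof}
Replace $B$ by an image under an automorphism, chosen so that $\dim(A\cap B)$ is as large as possible. Suppose that there exist $a\in A\setminus B$ and $b\in B\setminus A$. Lemma~\ref{lem:transvection}, applied to $A$ and to $B$, gives automorphisms $t$ and $s$ that fix $A\cap B$ pointwise and satisfy
\[
t(b)=a+b=s(a).
\]
Then $A\cap s^{-1}t(B)$ contains both $A\cap B$ and $a$. This contradicts the choice of $B$.
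\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Every $q$-matroid is a free product of irreducible $q$-matroids. If
\[
M\cong M_1\fp\cdots\fp M_k\cong N_1\fp\cdots\fp N_\ell
\]
and all the factors are irreducible, then $k=\ell$ and $M_i\cong N_i$ for every $i$.
\end{theorem}

\begin{proof}
We use induction on $\dim E$, which gives existence at once. If $E=\zero$, then $k=\ell=0$. Otherwise $k,\ell\geq1$, and by \eqref{eq:minors} there are non-zero spaces $A$ and $B$ that split $M$, with
\[
M|A\cong M_1,\quad M/A\cong M_2\fp\cdots\fp M_k,\qquad M|B\cong N_1,\quad M/B\cong N_2\fp\cdots\fp N_\ell.
\]
These properties persist when $B$ is moved by an automorphism of $M$. By Lemma~\ref{lem:align} we may therefore assume that $A$ and $B$ are comparable, say $A\leq B$. By Lemma~\ref{lem:minor}, $A$ splits the irreducible $q$-matroid $M|B$, so $A=B$. Hence $M_1\cong N_1$, and the induction hypothesis for $M/A$ completes the proof.
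\end{proof}

\begin{corollary}
If $M_1\fp M_2\cong N_1\fp N_2$ and the ground spaces of $M_1$ and $N_1$ have the same dimension, then $M_1\cong N_1$ and $M_2\cong N_2$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:align} to the two splitting spaces. Comparable spaces of the same dimension are equal.
\end{proof}

\begin{remark}\label{rem:poly}
Sections~\ref{sec:product}, \ref{sub:weak} and \ref{sub:unique} never use that ranks are integers. With \eqref{eq:rank} as the definition of the product, Theorem~\ref{thm:main} therefore holds also for $q$-polymatroids, that is, for real-valued functions satisfying (R1)--(R3).
\end{remark}

\subsection{The primary factorisation}

The remaining factorisation results of \cite{ABF} are stated in terms of cyclic flats. They are the $q$-analogues of \cite[Theorems 6.3, 6.11 and 6.16]{CSunique}. Here we keep the outline of those papers, but condition \eqref{eq:split} spares us from computing the cyclic flats of any product or minor. We first show that splitting spaces are what are there called \emph{free separators}.

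\begin{proposition}\label{prop:separator}
A space $A\leq E$ splits $M$ if and only if it is comparable with every cyclic flat.
\end{proposition}

\begin{proof}
For a cyclic flat $X$, the two alternatives in \eqref{eq:split} say that $X\leq A$ and that $A\leq X$, respectively. This proves necessity.

Conversely, let $X\leq E$. Choose $Y\leq X$ minimal with $\nu(Y)=\nu(X)$, and then $Z\geq Y$ maximal with $r(Z)=r(Y)$. Then $Y$ is cyclic and $Z$ is a flat. If $H$ has codimension one in $Z$, then $H\cap Y$ has codimension at most one in $Y$, so $r(H)\geq r(H\cap Y)=r(Y)=r(Z)$. Thus $Z$ is a cyclic flat, and is comparable with $A$. If $Z\leq A$, then $Y\leq X\cap A$, and so $\nu(X\cap A)=\nu(X)$. If $A\leq Z$, then, as $Y\leq X\cap Z$,
\[
r(X+A)\leq r(X+Z)\leq r(X)+r(Z)-r(X\cap Z)=r(X).
\]
In both cases \eqref{eq:split} holds.
\end{proof}

\begin{lemma}\label{lem:interval}
Let $A<C$ split $M$. Then $M[A,C]$ is irreducible if and only if no space strictly between $A$ and $C$ splits $M$. It is uniform if and only if every such space splits $M$.
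\end{lemma}

\begin{proof}
Let $B\in[A,C]$. If $B$ splits $M$, then $B/A$ splits $M[A,C]$ by Lemma~\ref{lem:minor}. Conversely, if $B/A$ splits $M[A,C]$, then, as $A$ splits $M|C$,
\[
M=\bigl(M[\zero,A]\fp(M[A,B]\fp M[B,C])\bigr)\fp M[C,E],
\]
and $B$ splits $M$ by Proposition~\ref{prop:assoc}. This gives the first claim.

For the second, it now suffices to show that a $q$-matroid $(E,r)$ is uniform if and only if every subspace splits it. Being uniform means that each $X$ has $\nu(X)=0$ or $r(X)=r(E)$. This condition on $X$ implies \eqref{eq:split} for every $A$, and it is \eqref{eq:split} when $A$ is a complement of $X$.
\end{proof}

\begin{definition}[\cite{ABF}]
Let $\mD(M)$ consist of the sums and the intersections of all families of cyclic flats, where the empty family contributes $\zero$ and $E$. The members of $\mD(M)$ that are comparable with all the others form a chain $\zero=T_0<\dots<T_k=E$, the \textbf{primary flag} $\mT_M$. The minors $M[T_{i-1},T_i]$ are the \textbf{primary factors} of $M$.
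\end{definition}

A space that is comparable with each member of a family is comparable with the sum and with the intersection of that family. By Proposition~\ref{prop:separator}, every splitting space is therefore comparable with every member of $\mD(M)$, and $\mT_M$ consists exactly of the members of $\mD(M)$ that split $M$.

\begin{lemma}\label{lem:primary}
Let $A<B<C$ split $M$.
\begin{enumerate}
\item If $B\in\mT_M$, then $M[A,C]$ is neither irreducible nor uniform.
\item If $A$ and $C$ are consecutive members of $\mT_M$, then $M[A,C]$ is uniform.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The preimage of a complement of $B/A$ in $C/A$ is incomparable with $B$, so it does not split $M$. Since $B$ does, Lemma~\ref{lem:interval} gives the claim.

(2) Let $B^-$ be the sum of the cyclic flats contained in $B$, and $B^+$ the intersection of those containing $B$. By Proposition~\ref{prop:separator}, each cyclic flat lies below $B^-$ or above $B^+$, and so every space in $[B^-,B^+]$ splits $M$. In particular $B^-,B^+\in\mT_M$. As $B^-\leq B\leq B^+$, this forces $B^-\leq A$ and $C\leq B^+$. Now apply Lemma~\ref{lem:interval}.
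\end{proof}

\begin{corollary}
A non-uniform $q$-matroid $M$ is irreducible if and only if $\mT_M=\{\zero,E\}$.
\end{corollary}

\begin{proof}
The condition is necessary because the members of $\mT_M$ split $M$. It is sufficient by Lemma~\ref{lem:primary}(2) with $A=\zero$ and $C=E$.
\end{proof}

\begin{theorem}\label{thm:primary}
There is exactly one factorisation $M=M_1\fp\cdots\fp M_\ell$ into non-trivial factors such that each factor is irreducible or uniform, and no product of two or more consecutive factors is uniform. Its factors are the primary factors of $M$, in order.
\end{theorem}

\begin{proof}
By \eqref{eq:minors}, Proposition~\ref{prop:assoc} and Lemma~\ref{lem:minor}, factorisations into non-trivial factors correspond to chains $\mU$ of splitting spaces $\zero=U_0<\dots<U_\ell=E$, with $M_{i+1}\fp\cdots\fp M_j=M[U_i,U_j]$ for $i<j$. We show that the two conditions hold if and only if $\mU=\mT_M$.

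If $\mU=\mT_M$, then the first condition holds by Lemmas~\ref{lem:interval} and~\ref{lem:primary}(2), and the second by Lemma~\ref{lem:primary}(1).

Conversely, suppose that both hold. A member of $\mT_M$ is comparable with every $U_i$, and by Lemma~\ref{lem:primary}(1) it cannot lie strictly between $U_{i-1}$ and $U_i$. Hence $\mT_M\subseteq\mU$. If some $U_j$ were not in $\mT_M$, we would have $T_{i-1}\leq U_{j-1}<U_j<U_{j+1}\leq T_i$ for some $i$. Then $M[T_{i-1},T_i]$ would be uniform by Lemma~\ref{lem:primary}(2), and so would its minor $M_j\fp M_{j+1}$, a contradiction.
\end{proof}

\section{Open Problems}\label{sec:open}

Remark~\ref{rem:poly} suggests two questions that we have not addressed.
\begin{enumerate}
\item The proof of Proposition~\ref{prop:separator} uses integrality, through the two descriptions of a cyclic space. How are the splitting spaces of a $q$-polymatroid described by its cyclic flats, as defined in \cite{BF}?
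\item Condition \eqref{eq:split} makes sense for polymatroids on modular lattices \cite{BF}, where transvections need not be available. For which lattices do all maximal chains of splitting elements give the same sequence of minors, up to isomorphism?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AB} G.~N. Alfarano and E.~Byrne. The cyclic flats of a $q$-matroid. \emph{J. Algebraic Combin.}, 60:97--126, 2024.

\bibitem{ABF} G.~N. Alfarano, E.~Byrne, and A.~Fulcher. The free product of $q$-matroids. arXiv:2412.13025, 2024.

\bibitem{bonin} J.~E. Bonin. Free products, extremal matroids, and a generalization of perfect matroid designs. arXiv:2607.09972, 2026.

\bibitem{BF} E.~Byrne and A.~Fulcher. The cyclic flats of $\mathcal{L}$-polymatroids. arXiv:2312.05522, 2023.

\bibitem{crapo} H.~Crapo. \emph{On the theory of combinatorial independence}. PhD thesis, Massachusetts Institute of Technology, 1964.

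\bibitem{CSfree} H.~Crapo and W.~Schmitt. The free product of matroids. \emph{European J. Combin.}, 26:1060--1065, 2005.

\bibitem{CSunique} H.~Crapo and W.~Schmitt. A unique factorization theorem for matroids. \emph{J. Combin. Theory Ser. A}, 112:222--249, 2005.

\bibitem{fulcher} A.~Fulcher. A cyclic flat embedding theorem for transversal $q$-matroids. arXiv:2603.13550, 2026.

\bibitem{GLJ} H.~Gluesing-Luerssen and B.~Jany. Decompositions of $q$-matroids using cyclic flats. arXiv:2302.02260, 2023.

\bibitem{JP} R.~Jurrius and R.~Pellikaan. Defining the $q$-analogue of a matroid. \emph{Electron. J. Combin.}, 25(3):P3.2, 2018.

\bibitem{lovasz} L.~Lov\'asz. Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}, pages 235--257. Springer, 1983.

\bibitem{welsh} D.~J.~A. Welsh. A bound for the number of matroids. \emph{J. Combin. Theory}, 6:313--316, 1969.

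\end{thebibliography}

\end{document}
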